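\documentclass[reqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\idim}{injdim}
\newcommand{\Le}{\Lambda^{\mathsf e}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\Fg}{\mathbf{Fg}}

\title[Finite generation for Gorenstein monomial algebras, by counting]
{A counting proof of finite generation\\ for Gorenstein monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

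\begin{abstract}
We give a short, elementary proof of the theorem of
Dotsenko--G\'elinas--Tamaroff that the Snashall--Solberg finite generation
conditions and the Gorenstein property are equivalent for finite dimensional
monomial algebras. The proof applies the pigeonhole principle to the syzygies of
the diagonal bimodule, and is valid over every field. We also recover their
periodicity theorems for Hochschild and Tate--Hochschild cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper concerns the finiteness hypothesis behind the theory of support
varieties for finite dimensional algebras. Snashall and Solberg \cite{SS04}
defined such varieties through the action of Hochschild cohomology on $\Ext$
groups, and they behave like those of finite groups when that action satisfies
two finite generation conditions, known as $\Fg$. Erdmann, Holloway, Snashall,
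Solberg, and Taillefer \cite{EHSST} showed that $\Fg$ forces an algebra to be
Gorenstein. The converse was proved for Nakayama algebras by Nagase
\cite{Nagase}, and for all monomial algebras by Dotsenko, G\'elinas, and Tamaroff
\cite[Th.~5.4]{DGT}. Our purpose is to give a simple proof of their theorem.

\begin{thm*}[Th.~\ref{main}]
For a finite dimensional monomial algebra over an arbitrary field, the conditions
$\Fg$ are equivalent to the Gorenstein property.
\end{thm*}

The proof in \cite{DGT}, which is the only earlier one we know of, constructs a
Hochschild class explicitly. It uses Tamaroff's computation of the
$A_\infty$-structure of the Yoneda algebra \cite{Tamaroff}, the theorem of Briggs
and G\'elinas on $A_\infty$-centres \cite{BG}, the classification of
Gorenstein-projective modules by Chen, Shen, and Zhou \cite{CSZ}, and a long
combinatorial study of Anick chains and stable relation cycles. Eventual
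periodicity of the minimal bimodule resolution is deduced at the very end.

We use none of these tools, and prove periodicity first. It follows from two
observations about the syzygies $\Omega^n$ of a monomial algebra $\Lambda=kQ/I$
as a bimodule over itself. First, $\Omega^{2n}$ is a subbimodule of $I^n/I^{n+1}$
spanned by paths, so it is described by matrices of zeros and ones. Second, if
$\Lambda$ is Gorenstein, then $\dim_k\Omega^n$ is bounded. There are only
finitely many matrices of zeros and ones of bounded size, so two of the even
syzygies are isomorphic. Dimension shifting turns this isomorphism into the
required Hochschild class. Beyond textbook homological algebra and the formal
properties of the action of Hochschild cohomology, everything needed for the
theorem is proved below.

Several ingredients have a history. Over a finite field, deducing periodicity
from boundedness by counting modules is an old idea, going back at least to
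Alperin \cite{Alperin}. In the same spirit, Green, Snashall, Solberg, and
Zacharia \cite[Prop.~4.5]{GSSZ} showed that a quiver algebra over a finite field
is periodic when its simple modules are. Enomoto \cite{Enomoto} recently showed
that this fails over general fields; in our argument, the path basis takes the
place of finiteness of the field. Resolutions built from the powers of an ideal
of relations go back to Gruenberg \cite{Gruenberg}, and were developed for
bimodules by Butler and King \cite{BK}. The grading by paths, and the idea of
comparing it with Gruenberg's formulas, are taken from \cite[Sec.~1]{DGT}, where
they are applied to $\Tor$ groups; we apply them to the syzygies themselves.
Finally, the passage from a periodic syzygy to a cohomology class is a standard
argument, close to Usui's proof \cite{Usui} that an eventually periodic
Gorenstein algebra has an invertible Tate--Hochschild class of positive degree.
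For monomial algebras, Usui takes eventual periodicity from \cite{DGT}; what we
add is a direct proof of it.

The argument also gives \cite[Th.~6.3]{DGT}, in the same range of degrees.

\begin{thm*}[Th.~\ref{periodicHH}]
If $\Lambda$ is monomial of Gorenstein dimension $d$, then multiplication by some
class $\chi$ of positive even degree $p$ maps $\HH^n(\Lambda,\Lambda)$
bijectively onto $\HH^{n+p}(\Lambda,\Lambda)$ whenever $n\ge d+1$.
\end{thm*}

Counting gives no formula for $\chi$ or for $p$. For these, and for the structure
of the ring of periodicity operators, one should turn to \cite{DGT}.

\subsection*{Structure of the paper}
In Section~\ref{sec:bases}, we show that the even syzygies of a monomial algebra
have bases of paths. In Section~\ref{sec:bounded}, we bound their dimensions in
the Gorenstein case, and conclude that they repeat. In
Section~\ref{sec:operators}, we state the $\Fg$ conditions and obtain a
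periodicity operator from a repeated syzygy. In Section~\ref{sec:main}, we
assemble the proof of the main theorem. In Section~\ref{sec:further}, we derive
the periodicity of Hochschild and Tate--Hochschild cohomology.

\subsection*{Conventions and notation}
We fix a field $k$ and a finite quiver $Q$. We write $F=kQ$ for the path algebra,
$\Bbbk=kQ_0$ for the span of the vertices, and $V=kQ_1$ for the span of the
arrows; the symbol $\otimes$ stands for $\otimes_\Bbbk$. Throughout,
$\Lambda=F/I$ is a finite dimensional monomial algebra, so $I$ is generated by
paths of length at least two. Its radical is $\rr$, and we identify $\Lambda/\rr$
with $\Bbbk$.

Modules are right modules unless stated otherwise, and finite means finite
dimensional. We view $\Lambda$-bimodules as modules over
$\Le=\Lambda^{\rm op}\otimes_k\Lambda$; the radical of a bimodule $B$ is
$\rr B+B\rr$. We put $D\Lambda=\Hom_k(\Lambda,k)$. The algebra $\Lambda$ is
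Gorenstein if $\idim\Lambda_\Lambda$ and $\idim{}_\Lambda\Lambda$ are both
finite, and $\idim\Lambda_\Lambda$ is then called its Gorenstein dimension.

We denote by $P_*\to\Lambda$ the minimal projective bimodule resolution, and by
$\Omega^n=\coker(P_{n+1}\to P_n)$ its syzygies. This resolution splits as a
complex of left modules, so $M\otimes_\Lambda P_*$ is a projective resolution of
$M$ for each $\Lambda$-module $M$.

\section{Syzygies of monomial algebras, and their path bases}\label{sec:bases}

In this section we compare two bimodule resolutions of $\Lambda$. The Gorenstein
property plays no role yet.

\subsection{The grading by paths}
We call an $F$-bimodule $B$ \emph{graded} if it is given a vector space
decomposition $B=\bigoplus_w B_w$, indexed by all paths $w$ of $Q$, such that
$uB_wv\subseteq B_{uwv}$ for all paths $u,v,w$. Here $B_{uwv}$ means zero if the
paths are not composable; paths lying in $I$ are allowed as degrees. A
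\emph{graded map} is a bimodule map preserving degrees. Kernels and cokernels of
graded maps are graded, and tensor products of graded bimodules, over $\Bbbk$ or
over $F$, are graded by concatenation. Since the powers of $I$ are spanned by
paths, the $\Lambda$-bimodules
\[
L_n=I^n/I^{n+1}\qquad(n\ge0)
\]
are graded; in particular, so is $L_0=\Lambda$.

If $B$ is a finite graded $\Lambda$-bimodule and $T$ is a graded subspace
complementary to $\rr B+B\rr$, then the multiplication map
$\Lambda\otimes T\otimes\Lambda\to B$ is a projective cover, and is graded. We
may therefore take $P_*$ to be graded, with
$P_n=\Lambda\otimes T_n\otimes\Lambda$. A graded map from $P_n$ to a graded
$\Lambda$-bimodule is the same as a degree preserving linear map from $T_n$.
Such maps therefore lift along graded surjections of $\Lambda$-bimodules.

\subsection{The resolution by powers of the ideal}
The second resolution is the bimodule version of Gruenberg's, see
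\cite{Gruenberg,BK}. To construct it, recall that $F$ is left and right
hereditary, and that every $F$-module $M$ has the standard projective resolution
\begin{equation}\label{standard}
0\to M\otimes V\otimes F\xrightarrow{\ \delta\ }M\otimes F\to M\to0,
\end{equation}
where $\delta(x\otimes\alpha\otimes y)=x\alpha\otimes y-x\otimes\alpha y$.

\begin{lem}\label{gruenberg}
For each $n\ge0$ there is an exact sequence of graded $\Lambda$-bimodules and
graded maps
\[
0\to L_{n+1}\to L_n\otimes V\otimes\Lambda\to L_n\otimes\Lambda\to L_n\to0,
\]
whose two middle terms are projective over $\Le$.
\end{lem}

\begin{proof}
Take $M=L_n$ in \eqref{standard}, and tensor the map $\delta$ over $F$ with
$0\to I\to F\to\Lambda\to0$. The snake lemma gives an exact sequence of graded
maps
\[
0\to\ker(\delta\otimes_F\Lambda)\to L_n\otimes_FI\to L_n\to
\coker(\delta\otimes_F\Lambda)\to0 .
\]
The middle map is multiplication, and vanishes since $L_nI=0$. As $I$ is a
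projective left $F$-module, multiplication identifies $J\otimes_FI$ with $JI$ for
every ideal $J$, and hence $L_n\otimes_FI$ with $L_{n+1}$. Thus
$\delta\otimes_F\Lambda$ has kernel $L_{n+1}$ and cokernel $L_n$, which is the
sequence we want.

Since $I^n$ is a projective left $F$-module, $L_n=\Lambda\otimes_FI^n$ is a
projective left $\Lambda$-module. The middle terms are direct sums of bimodules
$L_ne\otimes_ke'\Lambda$ with $e,e'\in Q_0$, so they are projective.
\end{proof}

\subsection{Path bases}
Comparing the two resolutions gives the key step of the proof.

\begin{prop}\label{bases}
For each $n\ge1$, the bimodule $\Omega^{2n}$ is isomorphic to a subbimodule of
$I^n/I^{n+1}$ spanned by paths. In particular, it has a basis in which all
vertices and arrows act, on either side, by matrices with entries in $\{0,1\}$.
\end{prop}

\begin{proof}
Splicing the sequences of Lemma~\ref{gruenberg}, we get a graded projective
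resolution $G_*\to\Lambda$ with $\ker(G_{2n-1}\to G_{2n-2})=L_n$. By the lifting
property of $P_*$ noted above, the identity of $\Lambda$ lifts to a graded chain
map $f\colon P_*\to G_*$. It also lifts to a chain map $g\colon G_*\to P_*$,
which need not be graded. Since $P_*$ is minimal, $gf$ is an automorphism. Hence
$f$ is injective, and identifies
$\Omega^{2n}\cong\ker(P_{2n-1}\to P_{2n-2})$ with a graded subbimodule of $L_n$.

The paths in $I^n\setminus I^{n+1}$ form a basis of $L_n$, and no two of them
have the same degree. Every graded subspace of $L_n$ is therefore spanned by a
subset of this basis. Finally, multiplying a basis path by a vertex or an arrow
gives either a basis path or zero.
\end{proof}

\begin{exmp}
For $\Lambda=k[t]/(t^r)$ with $r\ge2$, we have $\Omega^{2n}\cong L_n$, with basis
$t^{rn},\dots,t^{rn+r-1}$. In general the inclusion is proper. For the oriented
cycle with two arrows $a,b$ and the single relation $ab$, the bimodule $L_n$
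contains the basis path $(ab)^n$ for all $n\ge1$, whereas $\Omega^{2n}=0$ for
$n\ge2$.
\end{exmp}

\section{Bounded syzygies and Gorenstein algebras}\label{sec:bounded}

\subsection{Syzygies of the simple modules}
Let $K_n$ be the $n$-th syzygy in the minimal projective resolution of the right
$\Lambda$-module $\Bbbk$. The following lemma is classical, see \cite{GHZ,ZH}.

\begin{lem}\label{cyclic}
For $n\ge1$, the module $K_n$ is a direct sum of modules $q\Lambda$, where $q$ is
a path not in $I$.
\end{lem}

\begin{proof}
We have $K_1=\rr=\bigoplus_{\alpha\in Q_1}\alpha\Lambda$, so it suffices to show
that the syzygy of $q\Lambda$ is again such a sum. Let $e$ be the vertex with
$qe=q$. The projective cover $e\Lambda\to q\Lambda$, $x\mapsto qx$, sends the
basis paths that it does not kill to distinct basis paths. Its kernel thus has as
a basis the set $X$ of paths $x=ex$ with $x\notin I$ and $qx\in I$. Sorting the
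paths of $X$ by their shortest left divisor $y$ belonging to $X$ decomposes the
kernel as the direct sum of the modules $y\Lambda$.
\end{proof}

\subsection{Syzygies of the diagonal bimodule}
Finite injective dimension limits the number of nonprojective summands in this
decomposition, and this bounds $\Omega^n$ as well.

\begin{prop}\label{bounded}
If $d=\idim\Lambda_\Lambda$ is finite, then the sequence $\dim_k\Omega^n$ is
bounded.
\end{prop}

\begin{proof}
Let $n>d$. Both $\Ext^n_\Lambda(\Bbbk,-)$ and $\Ext^{n+1}_\Lambda(\Bbbk,-)$
vanish on finite projective modules. Shifting dimension in the second variable,
and then in the first, gives
\[
\Ext^n_\Lambda(\Bbbk,K_n)\cong\Ext^{n+1}_\Lambda(\Bbbk,K_{n+1})
\cong\Ext^1_\Lambda(K_n,K_{n+1}).
\]
By the first isomorphism, the dimension $c$ of these spaces does not depend
on $n$.

Write $K_n\cong\bigoplus_iq_i\Lambda$ by Lemma~\ref{cyclic}. Then
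$K_{n+1}\cong\bigoplus_iY_i$, where $Y_i\subseteq\Lambda$ is the syzygy of
$q_i\Lambda$. If $Y_i\ne0$, the projective cover of $q_i\Lambda$ does not split,
so the summand $\Ext^1_\Lambda(q_i\Lambda,Y_i)$ of $\Ext^1_\Lambda(K_n,K_{n+1})$
is nonzero. Hence at most $c$ of the $Y_i$ are nonzero, and
$\dim_kK_{n+1}\le c\dim_k\Lambda$.

The differential of $P_*$ has image in $\rr P_*+P_*\rr$, so the resolution
$\Bbbk\otimes_\Lambda P_*$ of $\Bbbk$ is minimal. By right exactness,
$\Omega^{n+1}/\rr\Omega^{n+1}=\Bbbk\otimes_\Lambda\Omega^{n+1}\cong K_{n+1}$. By
Nakayama's lemma, $\Omega^{n+1}$ is generated as a left module by
$\dim_kK_{n+1}$ elements. Therefore $\dim_k\Omega^{n+1}\le c\,(\dim_k\Lambda)^2$.
\end{proof}

\begin{cor}\label{repeat}
If $d=\idim\Lambda_\Lambda$ is finite, then $\Omega^{m+p}\cong\Omega^m$ as
ungraded bimodules for some $m\ge1$ and some even $p>d$.
\end{cor}

\begin{proof}
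A bimodule is determined by the matrices by which the finitely many vertices and
arrows act on its two sides. By Propositions~\ref{bases} and~\ref{bounded}, for
$\Omega^2,\Omega^4,\dots$ we may take these matrices to have bounded size and
entries in $\{0,1\}$. There are finitely many possibilities, so
$\Omega^{m+p}\cong\Omega^m$ for some positive even $m$ and $p$. Taking $p$-th
syzygies repeatedly, we may replace $p$ by any positive multiple.
\end{proof}

\section{The \texorpdfstring{$\Fg$}{Fg} conditions and periodicity operators}
\label{sec:operators}

\subsection{The action of Hochschild cohomology}
For a bimodule $B$, the Yoneda product makes
$\HH^*(\Lambda,B)=\Ext^*_{\Le}(\Lambda,B)$ a right module over the
graded-commutative algebra $\HH^*(\Lambda,\Lambda)$. That algebra also acts on
$\Ext^*_\Lambda(M,N)$, for $\Lambda$-modules $M$ and $N$, through the ring map
\[
\varphi_M=M\otimes_\Lambda-\colon\HH^*(\Lambda,\Lambda)\to\Ext^*_\Lambda(M,M).
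\]
Up to sign, $\varphi_N$ gives the same action \cite{SS04}. The conditions $\Fg$
ask for a graded subalgebra $\mathrm H\subseteq\HH^*(\Lambda,\Lambda)$,
concentrated in even degrees, such that:
\begin{enumerate}
\item[$\Fg\,1$.] $\mathrm H$ is Noetherian and
$\mathrm H^0=\HH^0(\Lambda,\Lambda)$.
\item[$\Fg\,2$.] For all finite $\Lambda$-modules $M$ and $N$, the
$\mathrm H$-module $\Ext^*_\Lambda(M,N)$ is finitely generated.
\end{enumerate}

The adjunction
$\Hom_{\Le}(P_*,\Hom_k(M,N))\cong\Hom_\Lambda(M\otimes_\Lambda P_*,N)$ is natural
in $P_*$, so it gives an isomorphism of right $\HH^*(\Lambda,\Lambda)$-modules
\begin{equation}\label{adjunction}
\HH^*(\Lambda,\Hom_k(M,N))\cong\Ext^*_\Lambda(M,N).
\end{equation}
The free bimodule $\Lambda\otimes_k\Lambda$ is isomorphic to
$\Hom_k(D\Lambda,\Lambda)$, so its Hochschild cohomology is
$\Ext^*_\Lambda(D\Lambda,\Lambda)$. Consequently, for every finite projective
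bimodule $P$,
\begin{equation}\label{vanishing}
\HH^n(\Lambda,P)=0\quad\text{for all } n>\idim\Lambda_\Lambda .
\end{equation}

\subsection{The operator attached to a repeated syzygy}
The vanishing \eqref{vanishing} is what allows an isomorphism of syzygies to be
lifted to Hochschild cohomology.

\begin{prop}\label{operator}
Suppose that $d=\idim\Lambda_\Lambda$ is finite, and let $m$ and $p$ be as in
Corollary~\ref{repeat}. There is a class $\chi\in\HH^p(\Lambda,\Lambda)$ such
that
\[
-\cdot\chi\colon\HH^n(\Lambda,B)\to\HH^{n+p}(\Lambda,B)
\]
is bijective for all $n>m$ and all bimodules $B$.
\end{prop}

\begin{proof}
For $j\ge1$, let $\theta_j\in\Ext^j_{\Le}(\Lambda,\Omega^j)$ be the class of the
extension
\[
0\to\Omega^j\to P_{j-1}\to\dots\to P_0\to\Lambda\to0 .
\]
The Yoneda product with $\theta_j$, on either side, is an iterated connecting map
up to sign. Therefore the maps
\begin{align}
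-\cdot\theta_j&\colon\Ext^i_{\Le}(\Omega^j,B)\to\HH^{i+j}(\Lambda,B)
\qquad(i\ge1),\label{right}\\
\theta_j\cdot-&\colon\HH^p(\Lambda,\Lambda)\to\HH^{p+j}(\Lambda,\Omega^j)
\label{left}
\end{align}
are bijective: the first because $P_0,\dots,P_{j-1}$ are projective, and the
second by \eqref{vanishing}, since $p>d$.

Choose an isomorphism $\psi\colon\Omega^{m+p}\to\Omega^m$. By \eqref{left} with
$j=m$, there is a class $\chi\in\HH^p(\Lambda,\Lambda)$ with
$\theta_m\chi=\psi\theta_{m+p}$. For $i\ge1$ and
$\xi\in\Ext^i_{\Le}(\Omega^m,B)$, associativity gives
\[
(\xi\theta_m)\chi=(\xi\psi)\theta_{m+p}.
\]
Thus the bijections \eqref{right} for $j=m$ and $j=m+p$ identify multiplication
by $\chi$ on $\HH^{m+i}(\Lambda,B)$ with the map $\xi\mapsto\xi\psi$, which is
bijective.
\end{proof}

\section{Main theorem}\label{sec:main}

It remains to check the definition of $\Fg$. For completeness we also include the
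known implication, with the argument of \cite{EHSST}.

\begin{thm}\label{main}
For a finite dimensional monomial algebra $\Lambda$ over an arbitrary field, the
conditions $\Fg$ are equivalent to the Gorenstein property.
\end{thm}

\begin{proof}
Suppose that $\Lambda$ is Gorenstein, and take $m$, $p$ and $\chi$ as in
Proposition~\ref{operator}. Let $\mathrm H$ be the subalgebra generated by $\chi$
and by $\HH^0(\Lambda,\Lambda)$, the centre of $\Lambda$. It is a quotient of a
polynomial ring in one variable over that centre, hence Noetherian. Since $p$ is
positive and even, $\mathrm H$ lies in even degrees and satisfies $\Fg\,1$. Let
$M$ and $N$ be finite modules. By Proposition~\ref{operator} and
\eqref{adjunction}, the $\mathrm H$-module $\Ext^*_\Lambda(M,N)$ is generated by
its components of degree at most $m+p$. These are finite dimensional, so $\Fg\,2$
holds.

Conversely, suppose that $\Fg$ holds for a subalgebra $\mathrm H$. As $\Lambda$
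is projective and $D\Lambda$ is injective, the maps $\varphi_\Lambda$ and
$\varphi_{D\Lambda}$ vanish in positive degrees. Hence $\mathrm H^{>0}$
annihilates the finitely generated graded modules
$\Ext^*_\Lambda(\Bbbk,\Lambda)$ and $\Ext^*_\Lambda(D\Lambda,\Bbbk)$, and both
vanish in large degrees. For the first module, this says that
$\idim\Lambda_\Lambda$ is finite. For the second, it says that $D\Lambda$ has
finite projective dimension, that is, $\idim{}_\Lambda\Lambda$ is finite.
\end{proof}

\begin{rem}
To prove $\Fg$ we needed only the finiteness of $\idim\Lambda_\Lambda$. It was
used twice, in Propositions~\ref{bounded} and~\ref{operator}. The second use
cannot be avoided: Usui \cite{Usui} observes that the oriented cycle with two
arrows $a,b$ and the relation $aba$ has an eventually periodic bimodule
resolution, but is not Gorenstein.
\end{rem}

\section{Further results}\label{sec:further}

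We finish by deriving \cite[Th.~6.3 and Cor.~6.4]{DGT} for our class $\chi$. In
this section $\Lambda$ is a monomial algebra of Gorenstein dimension $d$, and
$\chi\in\HH^p(\Lambda,\Lambda)$ is the class constructed in
Proposition~\ref{operator}.

\subsection{Periodicity of Hochschild cohomology}
Although the integer $m$ came from the pigeonhole principle, periodicity always
begins just above degree $d$.

\begin{thm}\label{periodicHH}
For every finite bimodule $B$, and in particular for $B=\Lambda$, the map
$-\cdot\chi\colon\HH^n(\Lambda,B)\to\HH^{n+p}(\Lambda,B)$ is bijective whenever
$n\ge d+1$.
\end{thm}

\begin{proof}
We use descending induction on $n$, for all $B$ at once; the case $n>m$ is
Proposition~\ref{operator}. Choose an exact sequence $0\to B'\to P\to B\to0$ with
$P$ a finite projective bimodule. The connecting map
$\HH^j(\Lambda,B)\to\HH^{j+1}(\Lambda,B')$ commutes with $-\cdot\chi$, and by
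\eqref{vanishing} it is bijective for $j\ge d+1$. So the claim for $B$ in degree
$n\ge d+1$ follows from the claim for $B'$ in degree $n+1$.
\end{proof}

\subsection{Tate--Hochschild cohomology}
Let $\widehat{\HH}{}^*(\Lambda,\Lambda)$ be the graded endomorphism ring of
$\Lambda$ in the singularity category of $\Le$. Here we quote two facts. The
enveloping algebra of a Gorenstein algebra is Gorenstein \cite[Prop.~2.2]{AR}.
Over a Gorenstein algebra, the natural map from $\Ext^n$ of two finite modules to
their $\Ext^n$ in the singularity category is bijective for $n$ above the
Gorenstein dimension \cite[Sec.~6.3]{Bu}.

\begin{cor}\label{tate}
The natural ring map induces an isomorphism
\[
\HH^*(\Lambda,\Lambda)[\chi^{-1}]\cong\widehat{\HH}{}^*(\Lambda,\Lambda).
\]
\end{cor}

\begin{proof}
Each $\theta_j$ has a perfect cone, so it is invertible in the singularity
category. Since $\theta_m\chi=\psi\theta_{m+p}$, the same is true of $\chi$. The
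map $\HH^*(\Lambda,\Lambda)\to\widehat{\HH}{}^*(\Lambda,\Lambda)$ is bijective in
large degrees, so it becomes bijective in all degrees once $\chi$ is inverted.
\end{proof}

\begin{thebibliography}{EHSST04}

\bibitem[Alp77]{Alperin}
J.~L. Alperin, \emph{Periodicity in groups},
Illinois J. Math. \textbf{21} (1977), 776--783.

\bibitem[AR91]{AR}
M.~Auslander and I.~Reiten, \emph{Cohen--Macaulay and Gorenstein Artin algebras},
in: Representation theory of finite groups and finite-dimensional algebras,
Progr. Math. 95, Birkh\"auser, 1991, 221--245.

\bibitem[BG17]{BG}
B.~Briggs and V.~G\'elinas, \emph{The $A_\infty$-centre of the Yoneda algebra and
the characteristic action of Hochschild cohomology on the derived category},
arXiv:1702.00721.

\bibitem[Buc21]{Bu}
R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology},
Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[BK99]{BK}
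M.~C.~R. Butler and A.~D. King, \emph{Minimal resolutions of algebras},
J. Algebra \textbf{212} (1999), 323--362.

\bibitem[CSZ18]{CSZ}
X.-W. Chen, D.~Shen, and G.~Zhou, \emph{The Gorenstein-projective modules over a
monomial algebra}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{148} (2018),
1115--1134.

\bibitem[DGT23]{DGT}
V.~Dotsenko, V.~G\'elinas, and P.~Tamaroff, \emph{Finite generation for
Hochschild cohomology of Gorenstein monomial algebras}, Selecta Math. (N.S.)
\textbf{29} (2023). Numbering as in arXiv:1909.00487.

\bibitem[Eno26]{Enomoto}
H.~Enomoto, \emph{A counterexample to the periodicity conjecture for
finite-dimensional algebras}, arXiv:2609.09732.

\bibitem[EHSST04]{EHSST}
K.~Erdmann, M.~Holloway, N.~Snashall, \O.~Solberg, and R.~Taillefer,
\emph{Support varieties for selfinjective algebras},
$K$-Theory \textbf{33} (2004), 67--87.

\bibitem[GHZ85]{GHZ}
E.~L. Green, D.~Happel, and D.~Zacharia, \emph{Projective resolutions over Artin
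algebras with zero relations}, Illinois J. Math. \textbf{29} (1985), 180--190.

\bibitem[GSSZ17]{GSSZ}
E.~L. Green, N.~Snashall, \O.~Solberg, and D.~Zacharia, \emph{On the diagonal
subalgebra of an Ext algebra}, J. Pure Appl. Algebra \textbf{221} (2017).
Numbering as in arXiv:1412.4953.

\bibitem[Gru60]{Gruenberg}
K.~W. Gruenberg, \emph{Resolutions by relations},
J. London Math. Soc. \textbf{35} (1960), 481--494.

\bibitem[Nag11]{Nagase}
H.~Nagase, \emph{Hochschild cohomology and Gorenstein Nakayama algebras},
in: Proceedings of the 43rd Symposium on Ring Theory and Representation Theory,
2011, 37--41.

\bibitem[SS04]{SS04}
N.~Snashall and \O.~Solberg, \emph{Support varieties and Hochschild cohomology
rings}, Proc. London Math. Soc. (3) \textbf{88} (2004), 705--732.

\bibitem[Tam21]{Tamaroff}
P.~Tamaroff, \emph{Minimal models for monomial algebras},
Homology Homotopy Appl. \textbf{23} (2021), 341--366.

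\bibitem[Usu21]{Usui}
S.~Usui, \emph{Tate--Hochschild cohomology rings for eventually periodic
Gorenstein algebras}, arXiv:2107.03326.

\bibitem[ZH91]{ZH}
B.~Zimmermann Huisgen, \emph{Predicting syzygies over monomial relations
algebras}, Manuscripta Math. \textbf{70} (1991), 157--182.

\end{thebibliography}
\end{document}
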